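# Products of three conditional expectations: the exact threshold for divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lan, Hu and Sun showed that a product of conditional expectations drawn from three σ-fields can diverge. We determine exactly which random variables admit such a divergence, and how often each σ-field must be used to prevent it. An integrable random variable admits a divergent product of three conditional expectations if and only if it is non-constant on the non-atomic part of the space. If each σ-field recurs within $g(n)$ steps of time $n$, with $g$ nondecreasing, then convergence is forced if and only if $\sum 1/(n\sqrt{g(n)})=\infty$. The same criterion holds for three orthogonal projections in Hilbert space.

## 1. Introduction

Let $(\Omega,\mathcal F,\mathbb P)$ be a probability space, and let $\Omega_c$ be the complement of its atoms. Let $\mathcal G_1,\dots,\mathcal G_K$ be sub-σ-fields, always taken to contain the null sets of $\mathcal F$, and put $\mathcal I=\bigcap_i\mathcal G_i$. A *schedule* is a sequence $(k_n)$ of letters from $\{1,\dots,K\}$. For $X\in L^1$ set
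$$X_0=X,\qquad X_n=\mathbb E(X_{n-1}\mid\mathcal G_{k_n}).$$
Similarly, given orthogonal projections $P_i$ onto closed subspaces $H_i$ of a real Hilbert space, set $x_n=P_{k_n}x_{n-1}$.

### Previous results

The sequence $(x_n)$ converges in norm when $K=2$ (von Neumann [11]), when the schedule is periodic (Halperin [4]), and when every letter recurs with bounded gaps (Sakai [13]). Burkholder and Chow [2] treated two conditional expectations.

Sakai asked whether his hypothesis can be relaxed; see [3] for a recent account. Melo, da Cruz Neto and de Brito [10] extended his theorem to *quasi-normal* schedules. In Thimm's formulation [14], these contain disjoint blocks of bounded length, each using every letter, whose positions $r_l$ satisfy $\sum1/r_l=\infty$.

Amemiya and Ando [1] proved that if every letter occurs infinitely often, then $x_n$ converges *weakly* to the projection of $x_0$ onto $\bigcap H_i$. Norm convergence can fail. This was shown by Paszkiewicz [12] for five projections and by Kopecká and Müller [7] for three. Kopecká and Paszkiewicz [8] obtained one schedule that works for every nonzero starting vector, with subspaces depending on that vector.

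Komisarski [6] obtained divergence with five σ-fields on an infinite measure space. For probability spaces, the best results I know are those of Lan, Hu and Sun [9]:

* Three σ-fields suffice for a Gaussian $X$ independent of a non-atomic σ-field. Consequently they suffice for *some* $X$ on every space that is not purely atomic.
* On a non-atomic space, four σ-fields suffice for suitably chosen variables whose laws form a dense set.
* On a purely atomic space all products converge.

### New results

Let $g:\mathbb N\to[1,\infty)$ be nondecreasing. A schedule *has gaps at most $g$* if, for all large $n$, every letter occurs among the $k_m$ with $n<m\le n+g(n)$. Put
$$\Sigma(g)=\sum_{n\ge1}\frac1{n\sqrt{g(n)}}.$$

**Theorem 1.** *Let $K=3$.*

*(a) Suppose $\Sigma(g)=\infty$. For every schedule with gaps at most $g$, any three σ-fields and every $X\in L^p$, $1\le p<\infty$, we have $X_n\to\mathbb E(X\mid\mathcal I)$ in $L^p$.*

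*(b) Suppose $\Sigma(g)<\infty$. There are a schedule with gaps at most $g$ and times $n_j\uparrow\infty$, both depending only on $g$, with the following properties.*

* *On any probability space, for every $X\in L^1$ that is not a.s. constant on $\Omega_c$, there are three σ-fields such that every subsequence of $(X_n)$ diverges a.s. on $\Omega_c$. In particular, no subsequence converges in probability.*
* *If the space is non-atomic and $\varepsilon>0$, the σ-fields can also be chosen so that $\|X_{n_j}-Y_j\|_1\le\varepsilon$ for all large $j$, where the $Y_j$ are independent and have the law of $X$.*

For example, gaps $O((\log n)^2(\log\log n)^2)$ force convergence, while gaps $(\log n)^2(\log\log n)^{2+\delta}$ do not, for any $\delta>0$. Theorem 1 rests on the following result, which to my knowledge is new in both directions.

**Theorem 2.** *Let $K=3$.*

*(a) If $\Sigma(g)=\infty$ and the schedule has gaps at most $g$, then $x_n$ always converges in norm to the projection of $x_0$ onto $H_1\cap H_2\cap H_3$.*

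*(b) If $\Sigma(g)<\infty$, there are a schedule with gaps at most $g$ and times $n_j\uparrow\infty$ with the following property. For each $\delta>0$ there are three closed subspaces of a separable Hilbert space with intersection $\{0\}$, an integer $J$, and orthonormal vectors $(e_j)_{j\ge J}$, such that the orbit of $x_0=e_J$ satisfies*
$$\langle x_{n_j},e_j\rangle\ge1-\delta\qquad(j\ge J).$$

We also find the number of σ-fields needed for each random variable. Let $\kappa(X)$ be the least $K$ for which some $K$ σ-fields and some schedule make $(X_n)$ fail to converge in probability.

**Theorem 3.** *For every $X\in L^1$ on every probability space,*
$$\kappa(X)=\begin{cases}3&\text{if $X$ is not a.s. constant on $\Omega_c$},\\ \infty&\text{if $X$ is a.s. constant or $\mathbb P(\Omega_c)=0$},\\ 4&\text{otherwise.}\end{cases}$$

The lower bound in the last case comes from a dichotomy that extends the convergence theorem of [9].

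**Theorem 4.** *Let $K$ be finite, let every letter occur infinitely often, and let $X\in L^1$. There is $S\in\mathcal I$ with $S\subset\Omega_c$ such that $X_n\to\mathbb E(X\mid\mathcal I)$ in $L^1(\Omega\setminus S)$, while every subsequence of $(X_n)$ diverges a.s. on $S$.*

In particular, if $\mathcal I$ is trivial, a single atom forces convergence.

**Borrowed ideas.** Turning a vector through successive right angles in many small steps, and using separated time scales to imitate many projections by a few, are ideas from [7, 8, 12]. The Gaussian realization of projections in this problem is from [9]; we combine it with Mehler's formula. The gates in Section 3 are modelled on switched-capacitor resistors.

## 2. Convergence

A *sweep* is an interval of times in which every letter occurs.

**Proposition 5.** *Let $K$ be finite. Suppose that $(2^j,2^{j+1}]$ contains $m_j\ge 0$ disjoint sweeps, in each of which the letter changes at most $L_j\ge1$ times. If*
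$$\sum_j\sqrt{\frac{m_j}{2^jL_j}}=\infty,$$
*then $x_n$ converges in norm to the projection of $x_0$ onto $\bigcap H_i$.*

*Proof.* The products are contractions that fix $\bigcap H_i$, and $\sum H_i^\perp$ is dense in $(\bigcap H_i)^\perp$. So it suffices to prove $x_n\to0$ when $x_0=\sum f_i$ with $f_i\perp H_i$.

Put $d_n=x_{n-1}-x_n\in H_{k_n}^\perp$, and define
$$\delta_n=\max_i\operatorname{dist}(x_n,H_i),\qquad a_j=\Big(\sum_{2^j<n\le2^{j+1}}\|d_n\|^2\Big)^{1/2}.$$
By Pythagoras, $(a_j)\in\ell^2$. Let $A=\|d_1\|+\sum\|f_i\|$. For $n\le2^{j+1}$, Cauchy–Schwarz gives
$$\|x_n\|^2=\sum_i\langle f_i,x_n\rangle-\sum_{m\le n}\langle d_m,x_n\rangle\le\delta_n2^{j/2}b_j,$$
where
$$b_j=2^{-j/2}A+\sum_{i=0}^j2^{(i-j)/2}a_i .$$
By Young's convolution inequality, $(b_j)\in\ell^2$.

We have $d_m=0$ whenever $k_m=k_{m-1}$. So at the last time $n$ of one of the given sweeps $I$,
$$\delta_n^2\le L_j\sum_{m\in I}\|d_m\|^2.$$
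If $m_j\ge1$, one of these sweeps therefore has $\delta_n\le a_j\sqrt{L_j/m_j}$. Thus, for every $j$,
$$\Big(\inf_n\|x_n\|^2\Big)\sqrt{\frac{m_j}{2^jL_j}}\le a_jb_j.$$
The right side is summable, so the nonincreasing sequence $\|x_n\|$ tends to $0$. ∎

*Proof of Theorem 2(a).* For large $j$, the interval $(2^j,2^{j+1}]$ contains $m_j=\lfloor2^j/g(2^{j+1})\rfloor$ disjoint sweeps. Shrink each to a minimal sweep. With three letters, a minimal sweep has the form $ab\cdots bc$, so we may take $L_j=2$. Finally,
$$\sqrt{m_j/2^j}\ge g(2^{j+1})^{-1/2}-2^{-j/2},$$
and $\sum_j g(2^j)^{-1/2}=\infty$ by Cauchy condensation. ∎

Theorem 1(a) follows. For bounded $X$, convergence in $L^2$ and the bound $|X_n|\le\|X\|_\infty$ give convergence in $L^p$. Density and contractivity handle general $X$.

## 3. The divergent construction

We now prove Theorem 2(b). Throughout, $C$ denotes an absolute constant that may change from line to line.

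Stage $j$ of the schedule turns $e_j$ into $e_{j+1}$ in $N_j$ steps. Each step imposes a few linear constraints. Each constraint is implemented by a *gate*, which responds to its own *signal* word and hardly responds to the signals of other gates. We then insert the word $123$ every $N_j^2$ letters to keep the gaps short. The turning and the insertions each cost about $1/N_j$ per stage.

### 3.1. The schedule

Fix a sufficiently large $j_0$. For $j\ge j_0$, let $N_j=4^{B_j}$ be the largest power of $4$ not exceeding $\min\{j^2,\frac12\sqrt{g(2^j)}\}$. Then $N_j\ge4$, the sequence $(N_j)$ is nondecreasing, and $\sum1/N_j<\infty$. Put
$$\lambda_j=8^{-j},\qquad\mu_j=N_j^{-6}.$$
The gates of stage $j$ are the elements of
$$\Gamma_j=\{(j,0)\}\cup\{(j,r,b):1\le r\le B_j,\ b\in\{0,1,2,3\}\}.$$
The second entry of a gate is its *rank*.

Give each $\gamma\in\Gamma_j$ an integer $h_\gamma\in[j/2,j]$ such that $|h_\gamma-h_{\gamma'}|\ge\sqrt j$ for every other gate $\gamma'$ whose stage lies in $[j-j^{1/4},j]$. This can be done greedily, stage by stage, because only $O(j^{3/4}\log j)$ values are forbidden at each choice.

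For $\gamma\in\Gamma_j$ of rank $r$, define
$$\tau_\gamma=2^{h_\gamma},\qquad\sigma_\gamma=2^{2j-h_\gamma},\qquad c_\gamma=2^{-r}\lambda_j,\qquad t_\gamma=2^{-r}\mu_j/\lambda_j.$$
These are powers of two, and $\tau_\gamma\mid\sigma_\gamma\mid t_\gamma$ because $j_0$ is large. Also
$$\sum_{\gamma\in\Gamma_j}c_\gamma\le5\lambda_j,\qquad c_\gamma t_\gamma=4^{-r}\mu_j.\tag{1}$$

Define
$$\rho(\gamma,\gamma')=\min\Big\{1,\frac{\tau_\gamma}{\tau_{\gamma'}},\frac{\sigma_\gamma}{\sigma_{\gamma'}}\Big\}+\frac1{\tau_{\gamma'}}\le2.$$
Suppose that $\gamma\ne\gamma'$, that the larger of their stages is $m$, and that their stages differ by at most $m^{1/4}$. Then $|h_\gamma-h_{\gamma'}|\ge\sqrt m$, so
$$\rho(\gamma,\gamma')\le2^{2m^{1/4}-\sqrt m}+2^{-(m-m^{1/4})/2}\le2^{-\sqrt m/2}.\tag{2}$$

Words are read from left to right in time, and powers denote repetition. The signal of $\gamma$ is
$$w_\gamma=\Big(\big[(12)^{\tau_\gamma}(31)^{\tau_\gamma}\big]^{\sigma_\gamma/\tau_\gamma}(23)^{\sigma_\gamma}\Big)^{t_\gamma/\sigma_\gamma}.$$
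It has length $6t_\gamma$. We call the displayed powers of $12$, $31$ and $23$ its *runs*.

Write each $s\in\{0,1/N_j,\dots,1-1/N_j\}$ in base four, as $s=\sum_{r=1}^{B_j}b_r4^{-r}$. The gates $(j,0),(j,1,b_1),\dots,(j,B_j,b_{B_j})$ are *active* for $(j,s)$. Set
$$W_{j,s}=\big(w_{(j,0)}w_{(j,1,b_1)}\cdots w_{(j,B_j,b_{B_j})}\big)^{1/\mu_j}.$$
The length of this word is $6\lambda_j^{-1}(2-2^{-B_j})\le12/\lambda_j$, and it is a multiple of $N_j^2$.

The *block* $(j,s)$ is obtained from $W_{j,s}$ by inserting $123$ after every $N_j^2$ letters. It contains at most $36/(\lambda_jN_j^2)$ inserted letters. Stage $j$ consists of these blocks in increasing order of $s$. The schedule consists of stages $j_0,j_0+1,\dots$, and $n_j$ is the number of letters before stage $j$.

A time $n$ in stage $j>j_0$ satisfies $n\ge6\cdot8^{j-1}\ge2^{j+1}$. A complete inserted word occurs within the next $N_{j+1}^2+6$ letters, and
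$$N_{j+1}^2+6\le4N_{j+1}^2\le g(2^{j+1})\le g(n).$$
So the schedule has gaps at most $g$.

### 3.2. The subspaces

Fix $J\ge j_0$. The space $H$ has real coordinates $y_j$, $p_{j,r}$ and $u_{\gamma,a}$, where $j\ge J$, $1\le r\le B_j$, $\gamma\in\Gamma_j$ and $1\le a\le5$. It is the weighted $\ell^2$ space with norm
$$\|z\|^2=\sum_jy_j^2+\sum_{j,r}\mu_jp_{j,r}^2+\sum_\gamma c_\gamma\big(u_{\gamma,1}^2+\tau_\gamma u_{\gamma,2}^2+u_{\gamma,3}^2+\sigma_\gamma u_{\gamma,4}^2+u_{\gamma,5}^2\big).$$
Let $e_j$ be the unit vector of the coordinate $y_j$. We call $u_{\gamma,1},\dots,u_{\gamma,5}$ the *nodes* of $\gamma$.

For a bounded linear functional $\psi$, let $\psi^\sharp$ be its representing vector. For a coordinate functional of weight $m$, this vector has a single nonzero entry, equal to $1/m$.

Attach to the gates the functionals
$$\phi_{(j,0)}=y_{j+1}-\sum_{r=1}^{B_j}4^{-r}p_{j,r},\qquad\phi_{(j,r,b)}=p_{j,r}-b(y_j+y_{j+1}).$$
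For $\gamma\in\Gamma_j$ we have $\|\phi_\gamma\|\le C\mu_j^{-1/2}\le Cj^6$.

With the conventions $u_{\gamma,0}=\phi_\gamma$ and $u_{\gamma,6}=0$, let
$$\Delta_{\gamma,a}=u_{\gamma,a-1}-u_{\gamma,a}\qquad(1\le a\le6).$$
We regard $\Delta_{\gamma,a}$ as the difference across edge $a$ of a path with vertices $0,\dots,6$. Define the closed subspaces
$$H_i=\{z:\Delta_{\gamma,i}(z)=\Delta_{\gamma,i+3}(z)=0\text{ for all }\gamma\},\qquad i=1,2,3.$$

On their intersection, all nodes and all $\phi_\gamma$ vanish. The functionals $\phi_{(j,r,0)}$, $\phi_{(j,0)}$ and $\phi_{(j,1,1)}$ then give successively $p_{j,r}=0$, $y_{j+1}=0$ and $y_j=0$. Hence $H_1\cap H_2\cap H_3=\{0\}$.

Edges $i$ and $i+3$ are disjoint. Each has exactly one odd endpoint, which is a node of weight $c_\gamma$. Adjusting only these nodes moves any finitely supported $z$ into $H_i$. Therefore
$$\operatorname{dist}(z,H_i)^2\le|z|_i^2:=\sum_\gamma c_\gamma\big(\Delta_{\gamma,i}(z)^2+\Delta_{\gamma,i+3}(z)^2\big).\tag{3}$$
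Each $|\cdot|_i$ is a seminorm on the finitely supported vectors.

### 3.3. Comparison paths

Instead of computing the orbit, we test it against a path of our choice.

**Lemma 6.** *Let $x_0,\dots,x_L$ be an orbit along a word $k_1\cdots k_L$, with $\|x_0\|\le1$. For any $z_0,\dots,z_L\in H$, put*
$$\mathcal A=\sum_{n=1}^L\operatorname{dist}(z_{n-1},H_{k_n})^2,\qquad\mathcal B=\sum_{n=1}^L\|P_{k_n}(z_n-z_{n-1})\|.$$
*Then*
$$|\langle x_L,z_L\rangle-\langle x_0,z_0\rangle|\le\mathcal A^{1/2}\big(\|x_0\|^2-\|x_L\|^2\big)^{1/2}+\mathcal B.$$

*Proof.* We have
$$\langle x_n,z_n\rangle-\langle x_{n-1},z_{n-1}\rangle=\langle x_n,z_n-z_{n-1}\rangle-\langle x_{n-1}-x_n,z_{n-1}\rangle.$$
Here $x_n\in H_{k_n}$ and $x_{n-1}-x_n\perp H_{k_n}$. Sum over $n$, and apply Cauchy–Schwarz and Pythagoras. ∎

The next lemma says that a gate's own signal lets the comparison path move in the direction $\phi_\gamma^\sharp$ without contributing to $\mathcal B$.

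**Lemma 7 (open gate).** *Along the word $w_\gamma$ there is a path $(\zeta_n)$ from $0$ to $c_\gamma t_\gamma\phi_\gamma^\sharp$ with $\zeta_n-\zeta_{n-1}\perp H_{k_n}$. Each $\zeta_n$ has the form $\theta c_\gamma t_\gamma\phi_\gamma^\sharp+U$, where $\theta\in[0,1]$ and $U$ is supported on the nodes of $\gamma$, with entries in $[-1,0]$.*

*Proof.* Drop the index $\gamma$. At the two letters of each pair in a $12$-run, add $c\Delta_1^\sharp$ and $c\Delta_2^\sharp$ respectively. In a $31$-run add $c\Delta_3^\sharp$ and $c\Delta_4^\sharp$. In a $23$-run add $c\Delta_5^\sharp$ and $c\Delta_6^\sharp$. Each increment is orthogonal to the required subspace.

If $c\Delta_a^\sharp$ has so far been added $\nu_a$ times, the current point is
$$c\nu_1\phi^\sharp-c\sum_{a=1}^5(\nu_a-\nu_{a+1})u_a^\sharp .$$
By the form of the signal, the five differences $\nu_a-\nu_{a+1}$ are nonnegative and at most $1,\tau,1,\sigma,1$ respectively. The node weights are $c,c\tau,c,c\sigma,c$, so the node entries lie in $[-1,0]$. At the end every $\nu_a$ equals $t$. ∎

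During other signals, a gate can hold a nonzero value of $\phi_\gamma$ cheaply. We identify $U\in\mathbb R^5$ with the vector of $H$ that has these entries on the nodes of $\gamma$ and is zero elsewhere. With boundary values $U_0=1$ and $U_6=0$, write
$$D_i(U)=c_\gamma\sum_{a\in\{i,i+3\}}(U_{a-1}-U_a)^2.$$

**Lemma 8 (closed gate).** *Let $\gamma$ be a gate of stage at least $J$. Let $k_1\cdots k_L=w_{\gamma_1}\cdots w_{\gamma_M}$ be a concatenation of signals of any stages, and put*
$$R_\gamma=c_\gamma\sum_{l=1}^Mt_{\gamma_l}\,\rho(\gamma,\gamma_l).$$
*There are $U^0=0,U^1,\dots,U^L\in[0,1]^5$ such that*
$$\|U^L\|^2+\sum_nD_{k_n}(U^{n-1})\le CR_\gamma,\qquad\sum_n\|P_{k_n}(U^n-U^{n-1})\|\le CR_\gamma\|\phi_\gamma\|.$$

*Proof.* Drop the index $\gamma$. Let $U^n$ be the orthogonal projection of $U^{n-1}$, in the weighted norm of $\mathbb R^5$, onto the affine space $\{D_{k_n}=0\}$. This projection acts separately on edges $k_n$ and $k_n+3$. On edge $1$ it sets $U_1=1$. On edge $6$ it sets $U_5=0$. On any other edge it replaces both endpoint values by their weighted mean. Thus $U^n\in[0,1]^5$. Since all weights are at least $c$,
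$$D_{k_n}(U^{n-1})\le2\|U^n-U^{n-1}\|^2.$$
The first assertion will therefore follow from
$$V:=\|U^L\|^2+\sum_n\|U^n-U^{n-1}\|^2\le CR.\tag{4}$$

For $1\le a\le6$, let $\chi_a\in\{0,1\}^5$ have ones exactly at the indices less than $a$. Then $\chi_1=0$, and $D_i(\chi_a)=0$ whenever $a\not\equiv i\pmod3$. Choose indices $a_n\not\equiv k_n\pmod3$, and put $a_0=a_{L+1}=1$. By Pythagoras,
$$\|U^{n-1}-\chi_{a_n}\|^2=\|U^n-\chi_{a_n}\|^2+\|U^n-U^{n-1}\|^2.$$
For $U\in[0,1]^5$, a coordinatewise comparison gives
$$\big|\,\|U-\chi_a\|^2-\|U-\chi_b\|^2\big|\le\|\chi_a-\chi_b\|^2.$$
Telescoping yields
$$V\le\sum_{n=0}^L\|\chi_{a_{n+1}}-\chi_{a_n}\|^2.$$

Call $\|\chi_a-\chi_b\|^2$ the cost of changing from $a$ to $b$. It is a weighted Hamming distance, so we only increase the total by returning to $a=1$ between signals. For a signal with parameters $\tau',\sigma',t'$, consider three choices.

1. Take $a_n=2$ when $k_n=1$, and $a_n=1$ otherwise. The cost is at most $12ct'$.
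2. Take $a_n=3,2,1$ in the $12$-, $31$- and $23$-runs respectively. There are at most $3t'/\tau'$ changes, each of cost at most $2c\tau$.
3. Take $a_n=6,5,1$ in these runs respectively. There are at most $2t'/\tau'$ changes between $5$ and $6$, each of cost $c$. There are $2t'/\sigma'$ other changes, each of cost at most $5c\sigma$.

The best of the three costs at most $12ct'\big(\min\{1,\tau/\tau',\sigma/\sigma'\}+1/\tau'\big)$. Summing over the signals proves (4).

For the second assertion, note that the change made on an edge $a\ge2$ is a multiple of $\Delta_a^\sharp$, which $P_{k_n}$ annihilates. The change made on edge $1$ is
$$\beta_nu_1^\sharp=\beta_n(\phi^\sharp-\Delta_1^\sharp),\qquad\beta_n=c(1-U_1^{n-1})\ge0.$$
Put $\beta_n=0$ when $k_n\ne1$. Then $\|P_{k_n}(U^n-U^{n-1})\|\le\beta_n\|\phi\|$.

The changes on edges $a\ge2$ are orthogonal to $U^n$, and $U_1^n=1$ when $k_n=1$. Hence $\beta_n=\langle U^n-U^{n-1},U^n\rangle$. Summing gives $2\sum\beta_n=V$, and (4) finishes the proof. ∎

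### 3.4. One block

Fix $j\ge J$ and write $N=N_j$. For $0\le s\le1$ define
$$v_s=\frac{(1-s)e_j+se_{j+1}}{\sqrt{(1-s)^2+s^2}},\qquad\ell_s=(1-s)y_{j+1}-sy_j.$$
Then $v_0=e_j$, $v_1=e_{j+1}$ and $\ell_s(v_s)=0$. Moreover $dv_s/ds=((1-s)^2+s^2)^{-3/2}\ell_s^\sharp$. By Taylor's formula, for $s\le 1-1/N$ there is $q\in(0,3/N]$ with
$$\|v_{s+1/N}-v_s-q\ell_s^\sharp\|\le CN^{-2}.\tag{5}$$
If $s=\sum_r b_r4^{-r}$, the active gates satisfy
$$\phi_{(j,0)}+\sum_{r=1}^{B_j}4^{-r}\phi_{(j,r,b_r)}=\ell_s.\tag{6}$$

**Lemma 9.** *Let $\|x\|\le1$, and let $x'$ result from applying the block $(j,s)$ to $x$. Then*
$$|\langle x',v_{s+1/N}\rangle-\langle x,v_s\rangle|\le\frac CN\big(\|x\|^2-\|x'\|^2\big)^{1/2}+\frac C{N^2}.$$

*Proof.* Let $\Lambda=\Gamma_{j-1}\cup\Gamma_j\cup\Gamma_{j+1}$, omitting $\Gamma_{j-1}$ if $j=J$. All comparison vectors below are supported on $y_j$, $y_{j+1}$, the $p_{j,r}$, and the nodes of gates in $\Lambda$. For such a vector $z$, only gates in $\Lambda$ contribute to (3). By (1),
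$$|z|_i^2\le C\lambda_j\|z\|_\infty^2,\tag{7}$$
where $\|z\|_\infty$ is the largest absolute value of a coordinate. We first build a path along $W_{j,s}$, from a moving part and a holding part.

*The moving part.* Concatenate translates of the paths in Lemma 7 to obtain a path $(\zeta_n)$ with $\zeta_0=0$ and $\zeta_n-\zeta_{n-1}\perp H_{k_n}$. By (1) and (6), each of the $1/\mu_j$ repetitions in $W_{j,s}$ adds exactly $\mu_j\ell_s^\sharp$. So the path ends at $\ell_s^\sharp$.

The coordinates of $\mu_j\phi_\gamma^\sharp$ are bounded by $3$ for $\gamma\in\Gamma_j$, and $\sum_r4^{-r}<\infty$. Hence $\|\zeta_n\|_\infty\le C$ also in the middle of a repetition.

*The holding part.* Obtain $\hat v$ from $v_s$ by setting $p_{j,r}=b_r(y_j+y_{j+1})$ for all $r$. Then
$$\|\hat v\|_\infty\le C,\qquad\|\hat v-v_s\|\le C\sqrt{B_j\mu_j}\le CN^{-2}.$$
By (6), $\phi_\gamma(\hat v)=0$ for every active gate. The same holds for gates outside $\Lambda$.

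Let $\Lambda'$ be the set of inactive gates in $\Lambda$. For each $\gamma\in\Lambda'$ we have $|\phi_\gamma(\hat v)|\le C$. Let $(U_\gamma^n)$ be given by Lemma 8 for the word $W_{j,s}$. The numbers $t_{\gamma_l}$ for this word sum to at most $2/\lambda_j$. So (1) and (2) give
$$\sum_{\gamma\in\Lambda'}R_\gamma\le C\eta,\qquad\eta=2^{-\sqrt j/2}.$$
Put $\hat v_n=\hat v+\sum_{\gamma\in\Lambda'}\phi_\gamma(\hat v)U_\gamma^n$. Then
$$|\hat v_n|_i^2=\sum_{\gamma\in\Lambda'}\phi_\gamma(\hat v)^2D_i(U_\gamma^n).$$

*The comparison.* Set $z_n=\hat v_n+q\zeta_n$, and extend this path to the whole block by keeping it constant at inserted letters. Its coordinates are bounded by $C$.

By (3), (7) and Lemma 8, the letters of $W_{j,s}$ contribute at most
$$C\eta+Cq^2\lambda_j\cdot\frac{12}{\lambda_j}$$
to $\mathcal A$. The inserted letters contribute at most
$$C\lambda_j\cdot\frac{36}{\lambda_jN^2}.$$
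Only the holding part contributes to $\mathcal B$, and Lemma 8 gives $\mathcal B\le Cj^6\eta$.

Since $N\le j^2$, both $j^6\eta$ and $\sqrt\eta$ are at most $CN^{-2}$. Thus $\mathcal A\le CN^{-2}$ and $\mathcal B\le CN^{-2}$. The path starts within $CN^{-2}$ of $v_s$. By (5) and the bound on $\|U_\gamma^L\|$, it ends within $CN^{-2}$ of $v_{s+1/N}$. Lemma 6 gives the result. ∎

### 3.5. Proof of Theorem 2(b)

Start the full schedule at $x_0=e_J$. Sum Lemma 9 over all blocks of stages $J,\dots,j-1$. Stage $l$ has $N_l$ blocks, and the losses of squared norm sum to at most $1$. Cauchy–Schwarz therefore gives
$$|\langle x_{n_j},e_j\rangle-\langle x_{n_J},e_J\rangle|\le C\Big(\sum_{l\ge J}\frac1{N_l}\Big)^{1/2}+C\sum_{l\ge J}\frac1{N_l}.\tag{8}$$
The right side tends to $0$ as $J\to\infty$.

It remains to control the stages before $J$. Only gates $\gamma\in\Gamma_J$ can have $\phi_\gamma(e_J)\ne0$. Apply Lemma 8 to these gates, using the word formed by all earlier stages without their insertions. Take the comparison path
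$$z_n=e_J+\sum_{\gamma\in\Gamma_J}\phi_\gamma(e_J)U_\gamma^n,$$
again kept constant at inserted letters. We have
$$\sum_{\gamma\in\Gamma_J}R_\gamma\le10\sum_{j_0\le j<J}N_j8^{j-J}\max_{\gamma\in\Gamma_J,\,\gamma'\in\Gamma_j}\rho(\gamma,\gamma')\le CJ^32^{-J^{1/4}}.$$
Here we used (2) when $j\ge J-J^{1/4}$, and $\rho\le2$ otherwise.

Each inserted letter contributes at most $C\lambda_J$ to $\mathcal A$. Consequently
$$\mathcal A\le CJ^32^{-J^{1/4}}+C\sum_{j_0\le j<J}\frac{8^{j-J}}{N_j},\qquad\mathcal B\le CJ^92^{-J^{1/4}}.$$
Both tend to $0$ as $J\to\infty$. So does the distance from the endpoint of the path to $e_J$. By Lemma 6, $\langle x_{n_J},e_J\rangle\to1$.

Together with (8), this proves the assertion for large $J$. The schedule does not depend on $J$. ∎

## 4. Proof of Theorem 4

Subtracting $\mathbb E(X\mid\mathcal I)$, we may assume it is $0$. Let $T_{m,n}$ be the product of the conditional expectations at times $m+1,\dots,n$. By the Amemiya–Ando theorem in $L^2$ and density,
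$$T_{m,n}Y\to\mathbb E(Y\mid\mathcal I)\quad\text{weakly in }L^1\text{ as }n\to\infty,$$
for every $m$ and every $Y\in L^1$. In particular, $X_n\to0$ weakly.

By Jensen's inequality, $h_m=\mathbb E(|X_m|\mid\mathcal I)$ decreases to an $\mathcal I$-measurable function $h\ge0$. Also $T_{m,n}|X_m|\ge|X_n|$, so
$$\big\|T_{m,n}|X_m|-|X_n|\big\|_1=\|X_m\|_1-\|X_n\|_1.$$
This tends to $0$ as $m\to\infty$, uniformly in $n\ge m$. Letting first $n\to\infty$ and then $m\to\infty$, we obtain $|X_n|\to h$ weakly in $L^1$.

Put $S=\{h>0\}$. Then $\mathbb E(|X_n|1_{\Omega\setminus S})\to0$. If $A$ is an atom of $\mathcal F$, each $X_n$ is a.s. constant on $A$, so
$$\mathbb E(h1_A)=\lim_n\mathbb E(|X_n|1_A)=\lim_n|\mathbb E(X_n1_A)|=0.$$
Thus $S\subset\Omega_c$ after removing a null set.

Finally, suppose that a subsequence converges pointwise on a set $A\subset S$ of positive probability. The sequence $(X_n)$ is uniformly integrable, because the products contract both $L^1$ and $L^\infty$. So the subsequence converges in $L^1(A)$, and its limit must be the weak limit $0$. This gives $\mathbb E(h1_A)=0$, a contradiction. ∎

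## 5. Proofs of Theorems 1(b) and 3

*Proof of Theorem 1(b).* Use the schedule and times of Theorem 2(b). First suppose that the space is non-atomic and $X$ is non-constant. Let $d>0$ be the expected absolute difference of two independent copies of $X$. We may assume $\varepsilon<d/3$.

**Gaussian coordinates adapted to $X$.** Choose a simple random variable $X'$ with $\|X-X'\|_1\le\varepsilon/3$. Every non-atomic probability space carries a uniform variable and hence, by splitting its binary digits, an i.i.d. uniform sequence. Applying this on each level set of $X'$ gives i.i.d. uniform variables $V_0,V_1,\dots$ on $(0,1)$, jointly independent of $X'$.

Let $\Phi$ be the standard normal distribution function. Define
$$Z_0=\Phi^{-1}\big(\mathbb P(X'<a)+\mathbb P(X'=a)V_0\big)\quad\text{on }\{X'=a\},$$
and $Z_l=\Phi^{-1}(V_l)$ for $l\ge1$. These variables are i.i.d. standard normal. Moreover $X'=f(Z_0)$, where $f=Q_{X'}\circ\Phi$ and $Q$ denotes the quantile function.

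Since $f$ is a step function, there is $\delta>0$ such that
$$\mathbb E|f(Z)-f(Z')|\le\varepsilon/3\tag{9}$$
for every jointly normal pair of standard normal variables with correlation at least $1-\delta$.

Apply Theorem 2(b) with this $\delta$. Extend $e_J$ to an orthonormal basis of $H$, and map this basis to $Z_0,Z_1,\dots$. This gives a linear isometry $\xi:H\to L^2$ with centered jointly Gaussian values and $\xi(e_J)=Z_0$. Let $\mathcal G_i$ be generated by $\xi(H_i)$ and the null sets.

**The iterates.** For $\|x\|\le1$ put
$$F(x)=\int f\big(\xi(x)+\sqrt{1-\|x\|^2}\,z\big)\,d\Phi(z).$$
The variable $\xi(x-P_ix)$ is independent of $\mathcal G_i$ and has variance $\|x\|^2-\|P_ix\|^2$. Hence
$$\mathbb E(F(x)\mid\mathcal G_i)=F(P_ix).$$
Since $F(e_J)=X'$, it follows that $\|X_n-F(x_n)\|_1\le\varepsilon/3$ for all $n$.

By (9), Jensen's inequality and $\langle x_{n_j},e_j\rangle\ge1-\delta$,
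$$\|F(x_{n_j})-f(\xi(e_j))\|_1\le\varepsilon/3\qquad(j\ge J).$$
The variables $Y_j=Q_X(\Phi(\xi(e_j)))$ are independent and have the law of $X$. They satisfy
$$\|Y_j-f(\xi(e_j))\|_1=\int_0^1|Q_X-Q_{X'}|=\int_{\mathbb R}|\mathbb P(X\le t)-\mathbb P(X'\le t)|\,dt\le\|X-X'\|_1.$$
Thus $\|X_{n_j}-Y_j\|_1\le\varepsilon$ for $j\ge J$. In particular, these $X_{n_j}$ are at mutual $L^1$ distance at least $d/3$.

**Almost sure divergence.** We show that $\mathcal I$ is trivial. The variables $M(x)=\exp(\xi(x)-\|x\|^2/2)$ span a dense subspace of $L^2(\sigma(\xi))$; see [5]. They satisfy $\mathbb E(M(x)\mid\mathcal G_i)=M(P_ix)$.

Since $\bigcap H_i=\{0\}$, Theorem 2(a) gives $(P_3P_2P_1)^nx\to0$. Therefore
$$\mathbb E(M(x)\mid\mathcal I)=\mathbb E\big(M((P_3P_2P_1)^nx)\mid\mathcal I\big)\to1\quad\text{in }L^2.$$
So $\mathcal I$ is trivial. The set $S$ of Theorem 4 is not null, because $(X_n)$ is not Cauchy in $L^1$. Hence $\mathbb P(S)=1$, and every subsequence diverges a.s.

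**General spaces.** Apply the construction on $\Omega_c$ with the normalized measure. Regard the resulting σ-fields as families of subsets of $\Omega$, and let them, with the null sets, generate $\mathcal G_1,\mathcal G_2,\mathcal G_3$. Each $\mathcal G_i$ contains $\Omega_c$, so the iterates restricted to $\Omega_c$ are the ones just constructed. ∎

*Proof of Theorem 3.* If a schedule eventually uses at most two letters, then $(X_n)$ converges in $L^1$, by von Neumann's theorem and density. Hence $\kappa(X)\ge3$. Theorem 1(b) gives equality when $X$ is non-constant on $\Omega_c$.

If $X$ is constant, clearly $\kappa(X)=\infty$. If $\mathbb P(\Omega_c)=0$, apply Theorem 4 to a tail of the schedule in which every remaining letter recurs infinitely often. This again gives $\kappa(X)=\infty$.

In the remaining case, $\mathbb P(\Omega_c)>0$, $X=a$ on $\Omega_c$, and $X=b\ne a$ on some atom $A$. Consider three σ-fields, each used infinitely often. The set $S$ of Theorem 4 belongs to all three, and $X=a$ on $S$. So $X_n=a$ on $S$ for every $n$, which forces $\mathbb P(S)=0$. Hence $\kappa(X)\ge4$.

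For the reverse inequality, choose $B\subset\Omega_c$ with $0<\mathbb P(B)<\mathbb P(\Omega_c)$. Condition once on $\sigma(A\cup B,\ \Omega_c\setminus B)$. The result equals $a$ on $\Omega_c\setminus B$ and differs from $a$ on $B$. By Theorem 1(b), three further σ-fields produce divergence. ∎

**Remark on more than three letters.** For any finite $K$, Proposition 5 with $L_j=g(2^{j+1})$ gives convergence whenever $\sum1/(ng(n))=\infty$. Divergence remains possible whenever $\Sigma(g)<\infty$: add identity operators and insert $12\cdots K$ in place of $123$. We do not determine the exact gap threshold for $K\ge4$.

## References

1. I. Amemiya, T. Ando, *Convergence of random products of contractions in Hilbert space*, Acta Sci. Math. (Szeged) 26 (1965), 239–244.
2. D. L. Burkholder, Y. S. Chow, *Iterates of conditional expectation operators*, Proc. Amer. Math. Soc. 12 (1961), 490–495.
3. R. Eskandari, M. S. Moslehian, *Convergence of random products of projections under infinite-periodic selections*, arXiv:2609.13957.
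4. I. Halperin, *The product of projection operators*, Acta Sci. Math. (Szeged) 23 (1962), 96–99.
5. S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.
6. A. Komisarski, *Compositions of conditional expectations, Amemiya–Andô conjecture and paradoxes of thermodynamics*, J. Funct. Anal. 273 (2017).
7. E. Kopecká, V. Müller, *A product of three projections*, Studia Math. 223 (2014), 175–186.
8. E. Kopecká, A. Paszkiewicz, *Strange products of projections*, Israel J. Math. 219 (2017), 271–286.
9. G. Lan, Z.-C. Hu, W. Sun, *Products of conditional expectation operators: convergence and divergence*, arXiv:1903.03917.
10. Í. D. L. Melo, J. X. da Cruz Neto, J. M. M. de Brito, *Strong convergence of alternating projections*, J. Optim. Theory Appl. 194 (2022), 306–324.
11. J. von Neumann, *On rings of operators. Reduction theory*, Ann. of Math. 50 (1949), 401–485.
12. A. Paszkiewicz, *The Amemiya–Ando conjecture falls*, arXiv:1203.3354.
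13. M. Sakai, *Strong convergence of infinite products of orthogonal projections in Hilbert space*, Appl. Anal. 59 (1995), 109–120.
14. D. K. Thimm, *Most iterations of projections converge*, arXiv:2311.04663.
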